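\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}\newtheorem{rmk}{Remark}

\def\eps{\epsilon}
\def\HH{\mathcal{H}}
\def\K{\mathcal{K}}
\def\B{\mathcal{B}}
\def\P{\mathcal{P}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ul{\underline}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Sharp exponents for ordered hypergraphs]{Sharp Stanley--Wilf and F\"uredi--Hajnal exponents for ordered hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balogh, Bollob\'as and Morris, and independently Klazar and Marcus, proved that a strongly monotone property of ordered hypergraphs which omits the matching of a $k$-permutation has speed at most $c^n$. The former proof gives $\log_2\log_2 c = O(k^4\log k)$. We show that the optimal constant satisfies $\log_2\log_2 c = (2+o(1))k$ for every $k$-permutation, and that the optimal constant in the Marcus--Tardos theorem for ordered hypergraphs is $4^{k+o(k)}$. We solve the extremal problem exactly for monotone permutations, and show that for certain other permutations the term $o(k)$ is at least of order $\sqrt k$.

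The main step is an embedding theorem for almost spanning ordered matchings in graphs whose complements have bounded degree.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

The speed of a strongly monotone property of ordered hypergraphs is either at most exponential or at least factorial. Our aim is to find out how large an exponential speed must be before it forces a given permutation to appear. We start with the definitions.

An \emph{ordered hypergraph} $\HH$ consists of a linearly ordered vertex set, usually $[n] = \{1,\ldots,n\}$, and a set of edges, each a set of at least two vertices. We write $e(\HH)$ for the number of edges and $\|\HH\|$ for the sum of their sizes. If all edges have size two, $\HH$ is an \emph{ordered graph}. We say that $\HH$ \emph{contains} $\K$ if there are an increasing injection $\phi\colon V(\K) \to V(\HH)$ and distinct edges $E_f$ of $\HH$, one for each edge $f$ of $\K$, with $\phi(f) \subset E_f$. Otherwise $\HH$ \emph{avoids} $\K$. A family $\P$ of ordered hypergraphs is a \emph{strongly monotone property} if it is closed under containment, that is, under isomorphism, deleting vertices, deleting edges and shrinking edges. Its \emph{speed} is $|\P_n|$, the number of its members on $[n]$.

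Let $\Pi_k$ be the set of permutations of $[k]$. For $\pi \in \Pi_k$, the ordered graph $H(\pi)$ on $[2k]$ has the edges $\{i,k+\pi(i)\}$, $i \in [k]$. More generally, a \emph{split matching of order $m$} is an ordered graph on $[m]$ of maximum degree exactly $1$ in which, for some $a$, all edges join $[a]$ to $[m]\setminus[a]$. Isolated vertices are allowed. Together with the edgeless graph, there are
$$M(m) \: = \: \sum_{k=0}^{\lfloor m/2\rfloor}\binom{m}{2k}k!$$
of these. For a split matching $F$, let $T_n(F)$ be the family of ordered hypergraphs on $[n]$ that avoid $F$, and let $\ex(n,F)$ be the largest number of edges of a member of $T_n(F)$.

Marcus and Tardos~\cite{MT} proved the F\"uredi--Hajnal Conjecture, that an $n\times n$ $(0,1)$--matrix avoiding a fixed permutation matrix has $O(n)$ ones. By a result of Klazar~\cite{K00}, this implies the Stanley--Wilf Conjecture. The following extension is the main result of Balogh, Bollob\'as and Morris~\cite{BBM}; the exponential bound on which it rests was found independently by Klazar and Marcus~\cite{KM}.

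\begin{thma}
If the speed of a strongly monotone property $\P$ is not bounded by any exponential function, then $H(\pi) \in \P$ for all permutations $\pi$, and $|\P_n| \ge M(n)$ for all $n$.
\end{thma}

The factorial side of this jump is exact, and Bonnet, Giocanti, Ossona de Mendez, Simon, Thomass\'e and Toru\'nczyk~\cite{TW} have since established the same jump for hereditary properties of ordered graphs. Much less is known about the exponential side. For $\pi \in \Pi_k$, the proof in \cite{BBM} gives
$$\ex(n,H(\pi)) \le 2^{O(k^4\log k)}\,n \qquad\text{and}\qquad |T_n(H(\pi))| \le 2^{2^{O(k^4\log k)}n}.$$
For matrices, in contrast, the constants have been studied closely. Fox~\cite{Fox} reduced the constant of Marcus and Tardos to $2^{O(k)}$ and showed that it need not be polynomial in $k$. Cibulka and Kyn\v{c}l~\cite{CK} obtained a subexponential bound for almost all permutations, and a recent preprint~\cite{SW} shows that the largest constant is $2^{k^{1/2+o(1)}}$. Even this last bound, combined with a direct degeneracy argument, gives only $2^{k^{3/2+o(1)}}n$ for $\ex(n,H(\pi))$.

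Our main result is a form of Theorem A with the optimal exponent.

\begin{thm}\label{main}
For every $\eps > 0$ the following holds for all sufficiently large $m$. Let $\P$ be a strongly monotone property of ordered hypergraphs. If
$$|\P_N| \: > \: 2^{2^{(1+\eps)m}N}$$
for a single $N \in \N$, then every split matching of order at most $m$ belongs to $\P$, and so $|\P_n| \ge M(n)$ for all $n \le m$.

Conversely, each split matching of order $m$ is omitted by a strongly monotone property with speed at least $2^{2^{m-2}(n-m+3)-n-1}$ for all $n \ge m$.
\end{thm}

Theorem A follows on letting $m \to \infty$. Taking $m = 2k$, we see that the least $c$ for which $|T_n(H(\pi))| \le c^n$ for all $n$ is $2^{4^{k+o(k)}}$, whichever $\pi \in \Pi_k$ we choose. This is quite unlike the situation for permutations and matrices, where the size of the constant depends heavily on the pattern.

We shall deduce Theorem~\ref{main} from an extremal result and a counting result. In both, the asymptotic notation refers to $m \to \infty$, and is uniform in $F$ and $n$. Logarithms are to base $2$.

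\begin{thm}\label{extremal}
Let $F$ be a split matching of order $m$. For every $n \in \N$ and $\HH \in T_n(F)$ we have
$$e(\HH) \: \le \: \|\HH\| \: \le \: 2^{m+o(m)}\,n.$$
On the other hand, for every $n \ge m$,
\begin{equation}\label{lower}
\ex(n,F) \: \ge \: 2^{m-2}(n-m+3)-n-1.
\end{equation}
\end{thm}

In particular, the best constant $c_k$ in the generalized Marcus--Tardos theorem \cite[Theorem 2]{BBM} is $4^{k+o(k)}$.

\begin{thm}\label{count}
If $F$ is a split matching of order $m$ and $n \in \N$, then
$$\ex(n,F) \: \le \: \log|T_n(F)| \: \le \: \ex(n,F) + 2^{O(m^{7/8})}n.$$
\end{thm}

Klazar (see \cite{Ksmall}) showed that equality holds in \eqref{lower} for $H(12)$ and $H(21)$, and asked for the extremal function of $H(321)$. It is natural to hope that \eqref{lower} is always exact, or at least exact up to a constant factor. The next theorem answers Klazar's question for the number of edges, and shows that both hopes are false.

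\begin{thm}\label{examples}
$(i)$ If $\pi \in \Pi_k$ is increasing or decreasing, and $n \ge 2k$, then
$$\ex(n,H(\pi)) \: = \: 4^{k-1}(n-2k+3)-n-1.$$
$(ii)$ For all large $k$ there is a $\pi \in \Pi_k$ such that $\ex(n,H(\pi)) \ge 2^{2k+0.8\sqrt k}\,n$ for every $n \ge 3k$.
\end{thm}

The precise exponent in Theorem~\ref{extremal} comes from the following embedding theorem.

\begin{thm}\label{embed}
Let $\eps > 0$ and $\Delta \in \N$, and let $m$ be sufficiently large. If $G$ is an ordered graph with at least $(1+\eps)m$ vertices whose complement has maximum degree at most $\Delta$, then $G$ contains every split matching of order $m$.
\end{thm}

Our proof of Theorem~\ref{embed} uses compactness, so it gives no explicit bound on the term $o(m)$ in Theorem~\ref{extremal}. We have not determined the order of this term, but we believe that Theorem~\ref{examples}$(ii)$ is close to the worst case.

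\begin{conj}
Every split matching $F$ of order $m$ satisfies $\ex(n,F) \le 2^{m+m^{1/2+o(1)}}n$.
\end{conj}

In Section~\ref{S:lower} we turn the extremal problem into one about cliques, and prove \eqref{lower} and Theorem~\ref{examples}. Section~\ref{S:embed} contains the proof of Theorem~\ref{embed}, which handles graphs with $O(m)$ vertices, and Section~\ref{S:density} supplies density bounds for larger graphs. These are combined in Section~\ref{S:cliques} to count cliques. Theorems~\ref{main}, \ref{extremal} and \ref{count} are deduced in Section~\ref{S:hyper}.

\section{Cliques and the lower bounds}\label{S:lower}

Throughout, the empty set and single vertices count as cliques. We begin with a shrinking argument of the kind used by Klazar~\cite{Ksmall}.

\begin{lemma}\label{shrink}
The largest number of cliques in an ordered graph on $[n]$ avoiding a split matching $F$ is $\ex(n,F)+n+1$.
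\end{lemma}

\begin{proof}
If a graph avoids $F$, then so does the hypergraph of its cliques of size at least two. Conversely, take $\HH \in T_n(F)$ with $\ex(n,F)$ edges and, subject to this, with $\|\HH\|$ minimal. Replacing an edge by a subset of it cannot create a copy of $F$, so every subset of size at least two of an edge is already an edge. Thus all edges of $\HH$ are cliques in the graph formed by its edges of size two, and this graph avoids $F$.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Let $\{i,j\}$, with $i<j$, be an edge of $F$. Let $G$ be the graph on $[n]$ in which $x<y$ are non-adjacent exactly when
$$x \ge i, \qquad y \le n-m+j \qquad\text{and}\qquad y-x \ge j-i.$$
Every increasing injection $[m] \to [n]$ maps $\{i,j\}$ to a non-edge, so $G$ avoids $F$. The first $i-1$ and last $m-j$ vertices are adjacent to all others. The remaining $n' = n-m+j-i+1$ vertices are joined when their distance is at most $d = j-i-1$, so they span $2^d(n'-d+1) = 2^d(n-m+3)$ cliques. Hence $G$ has $2^{m-2}(n-m+3)$ cliques.
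\end{proof}

For monotone permutations we need the following theorem. It is due to Herzog and Trung~\cite{HT} in the decreasing case, and to Jonsson and Welker~\cite{JW} in the increasing case.

\begin{thmb}
Let $n \ge 2k$, and let $I \subset \CC[x_{ij} : 1 \le i<j \le n]$ be generated by the Pfaffians of the principal $2k\times2k$ submatrices of the generic skew-symmetric matrix. If $\pi \in \Pi_k$ is increasing or decreasing, then there is a term order for which the initial ideal of $I$ is generated by the monomials $\prod_{\{i,j\} \in E(H)}x_{ij}$, where $H$ runs over the copies of $H(\pi)$ in the complete graph on $[n]$.
\end{thmb}

The link between this theorem and Kalai's hyperconnectivity~\cite{Kalai}, which underlies the next proof, appears for increasing $\pi$ in work of Crespo Ruiz and Santos~\cite{CS}.

\begin{proof}[Proof of Theorem~\ref{examples}]
$(i)$ Let $G$ be a graph on $[n]$ avoiding $H(\pi)$, and put $d = 2k-2$. By Theorem B, no non-zero polynomial in the variables indexed by $E(G)$ lies in $I$. Moreover $I$ is radical, since it has a squarefree initial ideal, and its zero set is the image of the map
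$$(\CC^n)^d \to \textstyle\bigwedge^2\CC^n, \qquad (v_1,\ldots,v_d) \mapsto v_1\wedge v_2+\cdots+v_{d-1}\wedge v_d.$$
The composition of this map with the projection to $\CC^{E(G)}$ is therefore dominant. So its differential is surjective at some point at which $v_1,\ldots,v_d$ are linearly independent.

Let $\Lambda$ be the exterior algebra of $\CC^n$ modulo the products $e_i\wedge e_j$ of standard basis vectors with $\{i,j\} \notin E(G)$. Its dimension is the number of cliques of $G$. By the surjectivity above, every element of degree two in $\Lambda$ has the form $\sum_i v_i\wedge w_i$. Extend $v_1,\ldots,v_d$ to a basis by $f_1,\ldots,f_{n-d}$. A monomial in this basis with two or more factors $f_j$ is then, in $\Lambda$, a combination of monomials with fewer such factors. Thus $\dim\Lambda \le 2^d(n-d+1)$, and $(i)$ follows from Lemma~\ref{shrink} and \eqref{lower}.

$(ii)$ Let $j$ be maximal with $\binom{j+1}{2} \le k$, so $j > \sqrt{2k}-2$. Divide $[2k]$ into intervals
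$$A_{j-1} < \cdots < A_0 < B_0 < \cdots < B_{j-1}, \qquad |A_t| = |B_t| \ge j-t,$$
and let $H(\pi)$ match $A_t$ to $B_t$ in increasing order for each $t$. Put $a_t = \min A_t$ and $b_t = \min B_t$. Let $G$ be the graph on $[2k+j-1]$ whose non-edges are the $j$ disjoint pairs
$$\{a_t+j-1-t,\; b_t+j-1\}, \qquad 0 \le t < j.$$

Suppose that $x \mapsto x+d(x)$ embeds $H(\pi)$ in $G$. Then $d$ is non-decreasing, with values in $[0,j-1]$. We show by induction that $D_t = d(\max B_t)-d(a_t)$ is at least $t+1$, which is absurd for $t = j-1$. We know that $d(b_t)-d(\max A_t) \ge t$; this is trivial if $t=0$, and follows from $D_{t-1} \ge t$ otherwise. So if $D_t \le t$, then $d$ equals some $u \le j-1-t$ throughout $A_t$, and $u+t$ throughout $B_t$. But then, with $i = j-1-t-u$, the edge $\{a_t+i,b_t+i\}$ is mapped to a non-edge. This completes the induction, so $G$ avoids $H(\pi)$.

The graph $G$ has at most $3k$ vertices and exactly $2^{2k-1}(3/2)^j$ cliques. Place $\lfloor n/(3k)\rfloor$ copies of $G$ side by side in $[n]$. The result avoids $H(\pi)$, since the edges of $H(\pi)$ all pass over a common gap. As $\sqrt2\log(3/2) > 0.8$, we are done by Lemma~\ref{shrink}.
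\end{proof}

\section{Proof of the embedding theorem}\label{S:embed}

Fix $0<\eps<1/2$ and $\Delta$, and suppose that Theorem~\ref{embed} fails for infinitely many $m$. For each of these take a counterexample $(F,G)$, where $F$ is split after the vertex $a$, and $G$ has $\lceil(1+\eps)m\rceil$ vertices. Put $a' = a+\lfloor\eps m/2\rfloor$, and define
\begin{align*}
P = P_m &= \{(x,y) \in [a]\times\N : \{x,a+y\} \text{ is an edge of } F\},\\
Z = Z_m &= \{(x,y) \in [a']\times\N : \{x,a'+y\} \text{ is a non-edge of } G\}.
\end{align*}
We call $x$ the \emph{row} and $y$ the \emph{column} of $(x,y)$, and we call the elements of $Z$ \emph{zeros}. Both sets lie in $[2m]^2$, and each row or column has at most one point of $P$ and at most $\Delta$ zeros. Let $\theta = \eps/20$. To reach a contradiction, it is enough to find increasing injections of the rows and of the columns, moving each forward by at most $6\theta m$, which take no point of $P$ to a zero.

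We shall embed $P$ at random, and then repair each collision greedily, by moving either a few rows or a few columns. If moving rows fails, then part of $Z$ looks like part of $P$ with its rows stretched apart. If moving columns fails, then the columns are stretched instead. The key lemma says that typically these cannot both happen.

Distances are measured in the maximum norm. We write $B(p;b,c)$ for the rectangle $p+[-b,b]\times[-c,c]$. Given $0<s<S$, a \emph{row chain at} $(p,z) \in P\times Z$ is a sequence of pairs $(p_t,z_t) \in P\times Z$, with $p_t \in B(p;sm,Sm)$ and $z_t \in B(z;sm,Sm)$, such that, writing $p_t = (x_t,y_t)$ and $z_t-p_t = (u_t,v_t)$,
\begin{enumerate}
\item[$(a)$] $u_t$ is strictly increasing and $x_t$ is non-decreasing;
\item[$(b)$] $v_t = v(y_t)$ for a function $v$ which is constant on each of at most $1/s$ intervals partitioning $\R$.
\end{enumerate}
\emph{Column chains} are defined by exchanging the two coordinates. In a chain the $z_t$ are distinct, and each point of $P$ occurs at most $\Delta$ times, since its partners lie on one line.

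\begin{lemma}\label{chains}
Let $0<\eta<1$. After passing to a subsequence of the values of $m$, there is an $S \in (0,1/2)$ such that the following holds for all sufficiently small $s>0$ and all $m \ge m_0(s)$. There are sets $P' \subset P$ and $Z' \subset Z$, each omitting at most $\eta m$ elements, and a labelling of the pairs in $P'\times Z'$ by `row' and `column', such that
\begin{enumerate}
\item[$(i)$] two pairs $(p,z)$ and $(p',z')$ have the same label whenever $|p-p'| \le Sm$ and $|z-z'| \le Sm$;
\item[$(ii)$] every row chain at a pair labelled `row', and every column chain at a pair labelled `column', has length at most $\eta sm$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $|X|$ denotes the Lebesgue measure of a set $X \subset \R$. Pass to a subsequence along which the measures $\frac1m\sum_{p \in P}\delta_{p/m}$ and $\frac1m\sum_{z \in Z}\delta_{z/m}$ converge weakly, to $\mu$ and $\nu$ respectively. All their marginals have density at most $\Delta$. The next three paragraphs concern $\mu$, and are to be applied to $\nu$ as well.

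Disintegrate $\mu$ along each coordinate, as $\mu = \int\mu_x\,dx = \int\mu^y\,dy$, where $\mu_x$ and $\mu^y$ are finite measures on $\R$. Define Borel functions $\alpha(x,y) = \mu_x(\{y\})$ and $\beta(x,y) = \mu^y(\{x\})$, and put $\lambda = 1+\eta/10$. We divide the plane into countably many Borel \emph{pieces}, each with an \emph{index}. The set $\{\alpha=0\}$ is a piece of index $+\infty$, and $\{\alpha>0=\beta\}$ is a piece of index $-\infty$. What remains meets each axis-parallel line in a countable set. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kechris}, applied in each direction, it is a countable disjoint union of Borel sets meeting each such line at most once. We subdivide these into pieces on each of which $\lambda^\tau \le \beta/\alpha < \lambda^{\tau+1}$ for an integer $\tau$, the index. If $E$ is a Borel subset of such a piece, then its projections satisfy $|\pr_1E| = \int_E\alpha^{-1}d\mu$ and $|\pr_2E| = \int_E\beta^{-1}d\mu$. Hence
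\begin{equation}\label{ratio}
\lambda^\tau|\pr_2E| \: \le \: |\pr_1E| \: \le \: \lambda^{\tau+1}|\pr_2E|.
\end{equation}

Put $\kappa = \eta/(5\Delta)$. Call a point $p$ of a piece $D$ \emph{typical} if
$$\mu\big(B(p;2s,2S)\setminus D\big) \le \kappa s \qquad\text{and}\qquad \mu\big(B(p;2S,2s)\setminus D\big) \le \kappa s,$$
where in the first inequality we replace $D$ by $\emptyset$ if $\alpha(p)=0$, and in the second if $\beta(p)=0$. Apply Lebesgue's differentiation theorem to the countably many functions $x \mapsto \mu_x(\{y \in J : (x,y) \notin D\})$, where $J$ is a rational interval and $D$ is a piece or is empty. For $\mu$-almost every $p = (x,y)$, every such $D$ and every $S>0$, we obtain
$$\limsup_{s\to0}\frac{\mu(B(p;2s,2S)\setminus D)}{4s} \: \le \: \mu_x\big(\{y' : |y'-y| \le 3S,\ (x,y') \notin D\}\big).$$
As $S \to 0$ the right-hand side decreases to zero, provided that $p \in D$ or $\alpha(p)=0$. The same holds with the coordinates exchanged. So, if $S$ is small enough, then for all sufficiently small $s$ the points which are not typical have measure less than $\eta/2$.

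Choose compact subsets of finitely many pieces, missing a set of measure less than $\eta/2$. Take $S$ as above, and so small that these compact sets are at distance more than $3S$ from one another. For small $s$, their union contains a compact set $K$ of typical points with $\mu(\R^2\setminus K) < \eta$. Let $P'$ consist of those $p \in P$ for which $p/m$ is at distance less than $s$ from some point $\bar p \in K$, and fix such a $\bar p$ for each. By weak convergence, $P'$ omits at most $\eta m$ points when $m$ is large.

Define $Z'$ and $\bar z$ from $\nu$ in the same way, with the same $S$ and $s$. Given $(p,z) \in P'\times Z'$, let $\tau$ and $\tau'$ be the indices of the pieces containing $\bar p$ and $\bar z$. Label the pair `row' if one of the indices is $+\infty$, or if both are finite and $\tau' \le \tau$. Otherwise label it `column'. The separation of the compact sets gives $(i)$.

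Suppose that for infinitely many $m$ there is a row chain longer than $\eta sm$ at a pair $(p,z)$ labelled `row'. Along a subsequence, $\bar p$ and $\bar z$ stay in fixed pieces $D$ and $D'$, and converge to typical points $p^* \in D$ and $z^* \in D'$. We may also assume that the breakpoints and values of the functions in $(b)$, divided by $m$, converge, and that $\frac1m\sum_t\delta_{(p_t/m,\,z_t/m)}$ converges weakly to a measure $\omega$ on $\R^4$. Write $(x,y,x',y')$ for the coordinates on $\R^4$, and put $u = x'-x$.

The measure $\omega$ has mass at least $\eta s$ and is supported in $B(p^*;2s,2S)\times B(z^*;2s,2S)$. Its images under $(x,y)$, under $(x',y')$ and under $u$ are at most $\Delta\mu$, $\nu$ and Lebesgue measure, respectively. If one of the indices is $+\infty$, typicality bounds the mass by $\Delta\kappa s < \eta s$, a contradiction. So both are finite, and typicality shows that the mass outside $D\times D'$ is at most $(\Delta+1)\kappa s < \eta s/2$. Choose a compact set $\Gamma \subset D\times D'$, inside the support of $\omega$, with $\omega(\Gamma) \ge \eta s/2$. Let $X,Y,X',Y'$ and $U$ be its images under $x,y,x',y'$ and $u$. Then $|U| \ge \eta s/2$ and $|X| \le 4s$.

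By $(a)$, any two points of $\Gamma$ satisfy $(x_1-x_2)(u_1-u_2) \ge 0$. Hence on $\Gamma$ we have $x = f(x')$ and $u = g(x')$, where $f$ and $g$ are non-decreasing functions whose sum is the identity. Extend them linearly over the gaps of $X'$. They are Lipschitz, so
$$|X|+|U| \: \le \: \int_{X'}f' + \int_{X'}g' \: = \: |X'|.$$
By $(b)$, apart from finitely many points, $Y'$ is obtained by cutting $Y$ into finitely many parts and translating them. Thus
\begin{equation}\label{stretch}
|X'| \ge |X|+\eta s/2 \qquad\text{and}\qquad |Y'| \le |Y|.
\end{equation}
But $\tau' \le \tau$, so \eqref{ratio} gives
$$|X'| \: \le \: \lambda^{\tau'+1}|Y'| \: \le \: \lambda^{\tau+1}|Y| \: \le \: \lambda|X| \: \le \: |X|+2\eta s/5,$$
which is a contradiction.

For pairs labelled `column' we argue with the coordinates exchanged. An index $-\infty$ is ruled out by typicality, as before. Otherwise both indices are finite and $\tau' \ge \tau+1$. In place of \eqref{stretch} we get $|Y'| \ge |Y|+\eta s/2$ and $|X'| \le |X|$, whereas \eqref{ratio} gives $|Y'| \le \lambda^{-\tau'}|X'| \le \lambda^{-\tau-1}|X| \le |Y|$. This proves $(ii)$.
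\end{proof}

\begin{proof}[Proof of Theorem~\ref{embed}]
Apply Lemma~\ref{chains} with $\eta = \theta^2/(10\Delta)$. Take $s$ sufficiently small in terms of $S$, $\theta$ and $\Delta$, and then take $m$ large. Let $w = \lfloor sm/2\rfloor$, and let $W$ be a multiple of $w$ with $Sm/4 \le W \le Sm/2$. Note that $W/w \le 1/s$ and $\eta sm < \theta w/2$.

Row $x \in [m]$ belongs to \emph{strip} number $i = \lfloor(x-1)/w\rfloor$ and to \emph{band} number $I = \lfloor(x-1)/W\rfloor$. We send it to
$$\phi(x) \: = \: x+\xi+\xi_I+I\lceil\theta W\rceil+i\lceil\theta w\rceil,$$
where the \emph{offsets} $\xi$ and $\xi_I$ are independent uniformly random integers in $[0,\theta m)$ and $[0,\theta W)$, respectively. The \emph{home} of a strip consists of its image and the next $\lceil\theta w\rceil$ rows. The homes are disjoint intervals in the correct order, and $\phi(x)+\lceil\theta w\rceil \le x+6\theta m$. Define strips, bands, homes and a map $\psi$ for the columns in the same way, independently, and put $\Phi(x,y) = (\phi(x),\psi(y))$.

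Call $p \in P$ \emph{bad} if $\Phi(p) \in Z$, and call a strip \emph{dirty} if it contains a bad point. For given $p$ and $z$, the probability that $\Phi(p) = z$ is at most $(\theta m)^{-2}$. So the expected number of bad points is at most $2\Delta/\theta^2$. Also, with probability at least $1-3\Delta\eta/\theta^2 > 2/3$, every bad point has $(p,\Phi(p)) \in P'\times Z'$; we then give $p$ the label of this pair.

We next bound the interference between different repairs. For $q = (x,y) \in P$, let $r(q)$ be the number of zeros of column $\psi(y)$ in the home of the row strip of $q$, plus $\Delta$ if the column strip of $q$ is dirty. Define $c(q)$ by exchanging rows and columns. Let $R(p)$ be the sum of
\begin{itemize}
\item $r(q)$, over all $q \in P$ in the row strip of $p$ but outside its column band, and
\item $c(q)$, over all $q \in P$ in the column strip of $p$ but outside its row band,
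\end{itemize}
and let $R$ be the sum of $R(p)$ over the bad points $p$.

Suppose that $q$ is outside the column band of $p$, and condition on all offsets except that of the column band of $q$. This determines whether $p$ is bad. A home contains at most $2\Delta w$ zeros, and each of the at most $w$ points in the column strip of $q$ is bad with conditional probability at most $\Delta/(\theta W)$. So the conditional expectation of $r(q)$ is at most $3\Delta^2w/(\theta W)$. The terms $c(q)$ are symmetric, and therefore
$$\mathbb{E}R \: \le \: \frac{2\Delta}{\theta^2}\cdot2w\cdot\frac{3\Delta^2w}{\theta W} \: \le \: \frac{\theta w}{6},$$
since $w/W \le 2s/S$. By Markov's inequality, we can fix the offsets so that every bad point has a label and $R \le \theta w/2$.

To \emph{repair} a row strip, keep the columns fixed, set $d=0$, and go through the rows $x$ of the strip in increasing order. Try to send $x$ to $\phi(x)+d$. If this takes a point of $P$ to a zero, we say that the point is \emph{rejected}; we then increase $d$ by one and try again, giving up if $d$ exceeds $\lceil\theta w\rceil$. If there are fewer than $\theta w$ rejections, then the repair succeeds: the strip stays in its home and none of its points is sent to a zero. Column strips are repaired in the same way.

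First repair every row strip which contains a bad point labelled `row'. Let $p$ be such a point of the strip. The rejections of points in the column band of $p$, each paired with the zero responsible, form a row chain at $(p,\Phi(p))$. So there are fewer than $\theta w/2$ of them. Any other point $q$ is rejected at most $r(q)$ times, which adds at most $R$ rejections. Hence all these repairs succeed. Call a point \emph{disturbed} if its row strip has been repaired.

Now keep the new rows fixed, and repair every column strip which contains a bad point labelled `column'. (The words `bad' and `dirty' still refer to $\Phi$.) Let $p$ be such a point of the strip. The rejections of undisturbed points in the row band of $p$ form a column chain at $(p,\Phi(p))$, so there are fewer than $\theta w/2$ of them. There are two other kinds of point $q$ in the strip.

If $q$ is outside the row band of $p$, then it is rejected at most $c(q)$ times. This is clear if $q$ is undisturbed. If it is disturbed, then $c(q) \ge \Delta$, and no point is rejected more than $\Delta$ times.

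If $q$ is disturbed and in the row band of $p$, then its row strip contains a bad point $p'$ labelled `row'. By Lemma~\ref{chains}$(i)$, the points $p$ and $p'$ cannot also share a column band. So $r(q)$ is a term of $R(p')$, and $r(q) \ge \Delta$ because the column strip of $q$ is dirty.

Thus the rejections of points of these two kinds are bounded by distinct terms of $R$, and again the repair succeeds.

At the end, no point of a repaired strip is sent to a zero. The remaining points were not bad and have not moved. We have embedded $F$ in $G$, and this contradiction proves the theorem.
\end{proof}

\section{The density of large matrices}\label{S:density}

A $(0,1)$--matrix $A$ \emph{contains} a matrix $M$ if it has a submatrix which is entrywise at least $M$. Throughout this section $M$ is a $k\times k$ permutation matrix, and $k$ is large. A \emph{contraction} of $A$ is obtained by dividing the rows and the columns into intervals, and replacing each resulting block by its largest entry. If $A$ avoids $M$, then so do its submatrices and contractions~\cite{MT}.

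The first lemma considers rectangles of many shapes at once, as does the construction of Fox~\cite{Fox}. What matters later is that the exponent $5/2$ is greater than $2$.

\begin{lemma}\label{dense}
There is a constant $s_0$ such that, if $s$ is an integer with $s_0 \le s \le k^{1/4}$ and $N \ge 8^sk$, then in every $N\times N$ matrix avoiding $M$ the proportion of zeros is at least $q = s^{5/2}/k$.
\end{lemma}

\begin{proof}
Put $h = s^3$ and $w = \lceil k/s\rceil$, so that $h \le w \le 2k/s$. Let $W \in [4w,5w]$ be a multiple of $h$, and let $L = \lfloor s/\log h\rfloor$. Suppose that $A$ is a counterexample. By averaging over submatrices, we may assume that its order is $4^sh^LW \le 8^sk$.

Let $f$ be the indicator function of the zeros. For $0 \le i,j \le L$, tile $A$ by $h^i\times h^j$ blocks, and let $f_{ij}$ be obtained by averaging $f$ over each block. The functions
$$g_{ij} \: = \: f_{ij}-f_{i+1,j}-f_{i,j+1}+f_{i+1,j+1}, \qquad 0 \le i,j < L,$$
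are the orthogonal projections of $f$ to mutually orthogonal subspaces. So we can fix $i$ and $j$ such that the mean of $g_{ij}^2$ is at most $q/L^2$.

Let $A'$ be the contraction of $A$ by the $h^i\times h^j$ blocks. Call an entry of $A'$ \emph{vertical} if $f_{i+1,j} \ge 1/3$ there, \emph{horizontal} if $f_{i,j+1} \ge 1/3$, and \emph{isolated} if $g_{ij} \ge 1/3$. At a zero of $A'$ we have $f_{ij}=1$, so each zero is of at least one of these kinds. The proportions of the three kinds are at most $3q$, $3q$ and $9q/L^2$.

Tile $A'$ by $W\times W$ boxes. Call a box \emph{good} if the three proportions in it are at most $18q$, $18q$ and $54q/L^2$. At least half of the boxes are good, and the same is true in some $4^s\times4^s$ subarray of boxes. Since $4^s\binom{4^s/2}{s} \ge s\binom{4^s}{s}$, the usual K\H{o}v\'ari--S\'os--Tur\'an count gives $s$ groups of $W$ rows and $s$ groups of $W$ columns whose $s^2$ boxes are all good.

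In this $sW\times sW$ matrix, delete all columns containing a vertical entry, and all rows containing a horizontal entry. Within a column of a box, vertical entries come in runs of $h$. So a group of columns loses at most
$$18qW^2s/h \: \le \: 180\,W/\sqrt s \: \le \: W/2$$
of its members, and likewise for rows. At least $2w$ lines remain in each group, and all remaining zeros are isolated.

Divide the rows of $M$ into $s$ intervals of length at most $w$. Place the $t$th interval on successive remaining rows of the $t$th group, starting at a uniformly random one of the first $w$. Do the same for the columns, making all choices independently. A given $1$ of $M$ lands on a zero with probability at most $p = 54qW^2/(Lw)^2 \le 1350q/L^2$, and this event shares a random choice with at most $2w$ others. Since $pw = O(s^{-1/2}\log^2s)$, we have $4p\cdot2w \le 1$ for large $s$. By the Lov\'asz Local Lemma, $A'$ contains $M$, a contradiction.
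\end{proof}

Cibulka and Kyn\v{c}l~\cite{CK} showed that a small loss of density at one size implies a linear bound at all sizes. We need to follow the decay of the density through the intermediate sizes, and we do this using entropy. Put $u = 2^{120\lfloor k^{1/4}\rfloor}$.

\begin{lemma}\label{sparse}
There is a $\gamma = \Theta(k^{-7/8})$, depending only on $k$, such that for all $N \ge u$, an $N\times N$ matrix avoiding $M$ has at most $dN$ ones, where
$$\frac1{\log d} \: = \: \frac1{\log N}+\gamma.$$
\end{lemma}

\begin{proof}
Let $s = \lfloor k^{1/4}\rfloor$, $q = s^{5/2}/k$ and $N_0 = 16^s$, so that $N_0 \ge 8^sk$ and $u = N_0^{30}$. Put $\rho = q/(2400\log^2u) = \Theta(k^{-7/8})$.

Suppose that the rows and the columns of a matrix avoiding $M$ carry probability distributions with all atoms at most $1/N_0$. Then the zeros have product measure at least $q$. To see this, represent the rows, in order, by half-open subintervals of $[0,1)$ of the appropriate lengths. Select those containing the points $(i+\xi)/N_0$, $0 \le i < N_0$, where $\xi$ is uniform in $[0,1)$, and select columns independently in the same way. We obtain an $N_0\times N_0$ submatrix whose expected proportion of zeros is the product measure in question, and Lemma~\ref{dense} applies.

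Call a distribution on $[u]$ \emph{spread} if its atoms of size at most $1/(20N_0)$ have total mass at least $1/20$. Conditioning on those atoms, we see that a product of two spread distributions gives mass at least $q/400$ to the zeros of any $u\times u$ matrix avoiding $M$. A distribution which is not spread has entropy at most
$$1+\log(20N_0)+\tfrac1{20}\log u \: \le \: \tfrac1{10}\log u.$$

\noindent\ul{Claim}: If a $u^a\times u^b$ matrix avoids $M$, and its proportion of ones is $2^{-D}$, then
$$D \: \ge \: \min\Big\{\frac{3ab}{4(a+b)}\log u,\ \rho\,ab\log^2u\Big\}.$$

Suppose that $D$ is less than the first term. Let $(X,Y)$ be the position of a uniformly random $1$, numbering from zero. Let $X_1,\ldots,X_a$ and $Y_1,\ldots,Y_b$ be the base $u$ digits of $X$ and $Y$, most significant first. As $H(X,Y) = (a+b)\log u-D$, the chain rule gives
\begin{equation}\label{info}
\sum_{i,j}I(X_i;Y_j \mid X_{<i},Y_{<j}) \: = \: I(X;Y) \: \le \: D.
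\end{equation}
It also gives $\sum_iH(X_i \mid X_{<i},Y_{<j}) \ge H(X \mid Y) \ge a\log u-D$ for each $j$, and similarly for $Y$.

Choose $i \in [a]$ and $j \in [b]$ uniformly, and reveal $X_{<i}$ and $Y_{<j}$. On average, the entropies of the conditional distributions of $X_i$ and $Y_j$ fall short of $\log u$ by at most $D/a$ and $D/b$. Since $D/a+D/b < \frac34\log u$, both distributions are spread with probability at least $1-\frac34\cdot\frac{10}9 = \frac16$. The conditional distribution of the pair $(X_i,Y_j)$ is supported on the ones of a $u\times u$ contraction of a submatrix, which avoids $M$. So, when both marginals are spread, its mutual information is at least $-\log(1-q/400) \ge q/400$. By \eqref{info}, $D \ge abq/2400$, and the claim follows.

\smallskip
Next we run the recursion of Marcus and Tardos. Let $t$ be the least power of $u$ with $\log t \ge 1/\rho$, so $\log t \le 2/\rho$. By the claim with $a = 9b$, a $t^9\times t$ matrix avoiding $M$ has fewer than $t^{9+1/3}$ ones, and the same holds for $t\times t^9$ matrices. Let $f(n)$ be the largest number of ones in an $n\times n$ matrix avoiding $M$, and tile such a matrix of order $tn$ by $t\times t$ blocks. In each column of blocks, fewer than $t^9$ blocks have $t^{1/3}$ or more non-zero columns, as we see by contracting each such block to a single row. The same holds for rows, and at most $f(n)$ blocks are non-zero. Hence
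$$f(tn) \: \le \: t^{2/3}f(n)+2t^{11}n.$$
By induction $f(t^i) \le 4t^{10+i}$, and so $f(N) \le t^{12}N \le 2^{24/\rho}N$ for every $N$.

Finally, put $\gamma = \rho/256$ and $\sigma = \log N$. If $\sigma \ge 48/\rho$, then $1/\sigma+\gamma \le \rho/24$, and the bound just proved suffices. Otherwise, apply the claim with $a = b = \lfloor\sigma/\log u\rfloor \ge \sigma/(2\log u)$ to a densest $u^a\times u^a$ submatrix. This gives
$$\log\frac{f(N)}N \: \le \: \sigma-\min\Big\{\frac{3\sigma}{16},\frac{\rho\sigma^2}4\Big\} \: \le \: \sigma-\gamma\sigma^2 \: \le \: \frac{\sigma}{1+\gamma\sigma},$$
as required.
\end{proof}

\section{Counting cliques in ordered graphs}\label{S:cliques}

From now on $F$ is a split matching of large order $m$, and $k = 2m$. The bipartite adjacency matrix of $F$ is a submatrix of an $m\times m$ permutation matrix $M_0$. If an ordered graph avoids $F$, then its adjacency matrix avoids the $k\times k$ permutation matrix
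$$M \: = \: \begin{pmatrix}0&M_0\\M_0^T&0\end{pmatrix}.$$
Indeed, consider a copy of $M$ with row sets $R_1<R_2$ and column sets $C_1<C_2$. Either $R_1<C_2$ or $C_1<R_2$, and in both cases these two sets carry a copy of $F$.

The results of Section~\ref{S:density} therefore apply to these adjacency matrices. In particular, by Lemma~\ref{sparse}, every ordered graph on $n$ vertices avoiding $F$ has at most $Cn$ edges, where
\begin{equation}\label{C}
C \: = \: \max\{u,2^{1/\gamma}\} \: = \: 2^{O(m^{7/8})}.
\end{equation}

Let $Q(N)$ be the largest number of cliques in an ordered graph with at most $N$ vertices avoiding $F$. We bound it by the method of Kleitman and Winston~\cite{KW}, in the form used by Fox and Wei~\cite{FW} for graphs with a forbidden minor.

\begin{lemma}\label{cliques}
$Q(n) \le 2^{m+o(m)}n$ for every $n \in \N$.
\end{lemma}

\begin{proof}
Given a graph $G$ avoiding $F$, a clique $K$ and a threshold $N_1$, start with $S = V(G)$ and repeat the following step while $|S| > N_1$. Let $v$ be the first vertex of minimum degree in $G[S]$. If $v \notin K$, delete it from $S$. If $v \in K$, then \emph{mark} $v$ and replace $S$ by the neighbourhood of $v$ in $S$.

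The set of marked vertices determines the whole process, and the rest of $K$ is a clique in the final set $S$. So $G$ has at most $Q(N_1)$ cliques for each possible set of marked vertices.

First take $N_1 = u$, and let $G$ have at most $n$ vertices. By Lemma~\ref{sparse} and induction, just after the $i$th marking we have $|S| \le 2^{1/(\gamma i)}$. This set $S$ is determined by the vertices marked so far, and contains the next one. Fewer than $m$ vertices are marked, since a clique of order $m$ contains $F$. Thus
\begin{equation}\label{range3}
Q(n) \: \le \: Q(u)\cdot mn\prod_{i=1}^m2^{1/(\gamma i)} \: = \: 2^{O(m^{7/8}\log m)}\,Q(u)\,n.
\end{equation}

For smaller graphs we use the following observation. Suppose that the adjacency matrix of every graph on more than $N_1$ vertices avoiding $F$ has a row with at least $D \ge 1$ zeros. Then each marking removes at least $D$ vertices from $S$, and so
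\begin{equation}\label{step}
Q(N_2) \: \le \: Q(N_1)\sum_{i \le N_2/D}\binom{N_2}i \: \le \: Q(N_1)\,(eD)^{N_2/D}.
\end{equation}

Let $\sigma \ge 120s_0$ be an integer with $N_1 = 2^\sigma k < u$, where we take $s_0$ to be an integer, and let $N_2 = 2N_1$. By Lemma~\ref{dense} with $s = \lfloor\sigma/120\rfloor$, we may take $D = s^{5/2}2^\sigma$. Then \eqref{step} gives
$$\log Q(2^{\sigma+1}k)-\log Q(2^\sigma k) \: = \: O\big(m\sigma^{-3/2}\big).$$
The series $\sum\sigma^{-3/2}$ converges. So for each $\eps>0$ there is an integer $\sigma_0$, independent of $m$ and $F$, such that
\begin{equation}\label{range2}
Q(u) \: \le \: 2^{\eps m}Q(2^{\sigma_0}k).
\end{equation}

Finally, choose $\Delta$ so large that $2^{\sigma_0+1}\log(e\Delta) \le \eps\Delta$. By Theorem~\ref{embed}, if $m$ is large then \eqref{step} applies with $N_1 = (1+\eps)m$ and $D = \Delta$. Since $Q(N_1) \le 2^{N_1}$, we obtain $Q(2^{\sigma_0}k) \le 2^{(1+2\eps)m}$. Together with \eqref{range3} and \eqref{range2}, this shows that $Q(n) \le 2^{(1+4\eps)m}n$ for all large $m$.
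\end{proof}

\section{Ordered hypergraphs}\label{S:hyper}

It remains to return from graphs to hypergraphs. Given $\HH \in T_n(F)$, let $G(\HH)$ be the graph of those pairs which lie in at least $m$ edges of $\HH$. This graph avoids $F$, since for any copy of $F$ in it we could choose distinct edges of $\HH$ greedily. Call an edge of $\HH$ \emph{exceptional} if it is not a clique of $G(\HH)$.

The second half of the next lemma is a variant of an inequality of Klazar \cite[Theorem 2.3]{KDS}. The constant $C$ is that of \eqref{C}.

\begin{lemma}\label{weight}
Every $\HH \in T_n(F)$ has at most $mCn$ exceptional edges, and satisfies $\|\HH\| \le m\,e(\HH)+m^3Cn$.
\end{lemma}

\begin{proof}
In each exceptional edge choose a pair which is not an edge of $G(\HH)$. Distinct chosen pairs come from distinct edges, so the chosen pairs form a graph avoiding $F$, and there are at most $Cn$ of them. Each is chosen fewer than $m$ times. This proves the first assertion.

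Now cut each edge of $\HH$ into blocks of $m$ successive elements, leaving fewer than $m$ elements over. Let $\B$ be the hypergraph of the distinct blocks. The edges of a copy of $F$ pass over a common gap, and at most one block of any edge of $\HH$ does so. Hence $\B$ avoids $F$. Neither $G(\B)$ nor $G(\HH)$ has a clique of order $m$. So all edges of $\B$ are exceptional, giving $e(\B) \le mCn$, and each of them lies in fewer than $m$ edges of $\HH$. The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extremal}]
Lemmas~\ref{shrink} and \ref{cliques} give $e(\HH) \le 2^{m+o(m)}n$. The same bound for $\|\HH\|$ then follows from Lemma~\ref{weight} and \eqref{C}. The lower bound was proved in Section~\ref{S:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
The lower bound follows by taking all subsets of the edge set of an extremal hypergraph.

For the upper bound, call $\HH \in T_n(F)$ \emph{thin} if $e(\HH) \le mCn$. We count thin hypergraphs by Klazar's contraction argument~\cite{K00}, which is also used in \cite{BBM}. Put $\HH_0 = \HH$ and $n_i = \lceil n/2^i\rceil$. While $n_i \ge 2$, let $\HH_{i+1}$ be the hypergraph on $[n_{i+1}]$ formed by those images of edges of $\HH_i$ under $x \mapsto \lceil x/2\rceil$ which have size at least two. Since $F$ is a matching, each $\HH_i$ avoids $F$. If $\HH$ is thin, then by Lemma~\ref{weight} and Theorem~\ref{extremal},
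$$\|\HH_i\| \: \le \: w_i \: = \: \min\{2m^3Cn,\ 4^mn_i\}.$$

To recover $\HH_i$ from $\HH_{i+1}$, first specify which pairs $\{2x-1,2x\}$ are edges. Then go through the edges $E$ of $\HH_{i+1}$ in a fixed order. Describe each preimage of $E$ by $|E|$ letters from an alphabet of size three, and put a separator after the last preimage. The resulting word has length at most $2w_i$, so there are $2^{O(n_i+w_i)}$ possibilities for $\HH_i$. Using the first bound in $w_i$ for $i \le 2m$, and the second for $i > 2m$, we get $\sum_i(n_i+w_i) = O(m^4Cn)$. Hence there are $2^{O(m^4Cn)}$ thin hypergraphs.

An arbitrary $\HH \in T_n(F)$ is determined by the graph $G(\HH)$, the hypergraph of exceptional edges, and a set of cliques of $G(\HH)$ of size at least two. The first two are thin, and by Lemma~\ref{shrink} there are at most $2^{\ex(n,F)}$ choices for the third. So $\log|T_n(F)| \le \ex(n,F)+O(m^4Cn)$, and the theorem follows from \eqref{C}.
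\end{proof}

\begin{rmk}
Using the bound of \cite{SW} in place of \eqref{C} reduces the error term in Theorem~\ref{count} to $2^{m^{1/2+o(1)}}n$. None of our other results depends on \cite{SW}.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\P$ omits a split matching of order at most $m$. Adding isolated vertices, we find a split matching $F \notin \P$ of order exactly $m$. Then $\P_N \subset T_N(F)$ for every $N$. So, if $m$ is large, Theorems~\ref{extremal} and \ref{count} give $\log|\P_N| \le 2^{(1+\eps)m}N$ for every $N$. This proves the first part.

For the second, the ordered hypergraphs avoiding a given split matching $F$ form a strongly monotone property which omits $F$. Its speed is at least $2^{\ex(n,F)}$, and \eqref{lower} completes the proof.
\end{proof}

\end{document}
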